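\documentclass[a4paper]{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\overline{\fp}}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\la}{\mathrm{la}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

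\begin{document}

\title[Signed $p$-adic $L$-functions by polynomial division]{Polynomial division and two-variable signed $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loeffler's theorems on non-ordinary $p$-adic $L$-functions for $\GL_2$, including the plus-minus decomposition over an imaginary quadratic field conjectured by B.D.~Kim. The four bounded measures are obtained by writing the Mazur--Tate elements as polynomials and dividing them by cyclotomic factors. The decomposition is then the limit of an exact identity between Riemann sums.
\end{abstract}

\maketitle

\section{Introduction}

At a non-ordinary prime, the $p$-adic $L$-functions of a modular form are in general unbounded distributions. Pollack \cite{pollack} showed that when $a_p = 0$ their unboundedness is accounted for by two explicit functions, the half-logarithms $\log^\pm$, and Kim \cite{kim} conjectured a two-variable analogue over an imaginary quadratic field in which $p$ splits. Loeffler \cite{loeffler} constructed $p$-adic $L$-functions of small slope for $\GL_2$ over any number field. In the split imaginary quadratic case, with Hecke eigenvalues $0$ above $p$, he obtained four of them, and proved Kim's conjecture by decomposing these in terms of four bounded measures.

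Loeffler's proof of the decomposition is analytic. One finds zeros of certain linear combinations of the $L$-functions at finite-order characters, and uses a growth condition to spread these zeros along curves. One then divides by two coprime half-logarithms in a ring of rigid-analytic functions, and must bound the growth of the quotient. Lei \cite{lei} treats all non-ordinary eigenvalues by a related method, removing one prime at a time with the help of an interpolation formula for partial derivatives; Deo \cite{deo} treats higher weights using $p$-adic Hodge theory. We shall not consider these generalizations.

In this note we construct the bounded measures first, and the steps just listed become unnecessary. Each Mazur--Tate element is represented by a unique polynomial in $x$ and $y$ of bounded degree in each variable. For these representatives the norm relation at one prime is a congruence modulo a polynomial in $x$ alone, and the relation at the other is a congruence modulo a polynomial in $y$ alone. So the cyclotomic factors in the two variables can be divided out independently, and the quotients converge in the Iwasawa algebra (Proposition \ref{prop:division}). The same representatives compute the Riemann sums of the unbounded $L$-functions, and the decomposition follows on passing to the limit (Theorem \ref{thm:main}). The argument applies uniformly to all $p$, all class numbers and all tame characters, and the measures it produces are integral.

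We also prove the existence of the unbounded $L$-functions, using a telescoping sum where \cite{loeffler} uses Banach bases. Thus Theorem \ref{thm:unbounded} and Corollary \ref{cor:kim} recover Theorems 4.6 and 4.7 and Corollary 5.4 of \cite{loeffler}. As there, the arithmetic input is Haran's construction of Mazur--Tate elements \cite{haran}, together with the rationality of modular symbols if one wants scalar-valued distributions. The only other result we quote is Amice's description of locally analytic distributions by power series.

\subsection*{Attribution}
In one variable, the idea of working at finite level is well known. The relation between Mazur--Tate elements and signed $L$-functions is in \cite{pollack}, and Darmon and Iovita \cite{darmoniovita} define anticyclotomic signed $L$-functions by division at finite level. Sprung \cite{sprung} develops a matrix version, which Gajek-Leonard and Lei \cite{gl} extend to weights at most $p+1$; these are the arguments closest to ours. Riemann sums for distributions of order less than $1$ go back to \cite{amicevelu, vishik}, and the stabilization in \S\ref{sect:stab} is that of \cite{haran, loeffler}. Our contribution is to observe that, with the right representatives, the finite-level method settles the two-variable problem with no analysis of zeros or of quotients.

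\section{Riemann sums on $p$-adic groups}
\label{sect:riemann}

Throughout, $p$ is any prime and $E$ is a finite extension of $\Qp$ with ring of integers $\cO$. We normalize by $v_p(p) = 1$ and $|p| = 1/p$.

\subsection{Functions of finite order}

Let $0 \le r < 1$. For $f : \Zp^d \to E$, let $\osc_m(f)$ be the supremum of $|f(a) - f(b)|$ over $a \equiv b \bmod p^m$. The Banach space $C^r(\Zp^d, E)$ consists of those $f$ with $p^{rm} \osc_m(f) \to 0$, and has norm
\[ \|f\|_r = \max\Big( \|f\|_\infty,\ \sup_{m \ge 0} p^{rm} \osc_m(f) \Big). \]

Let $G$ be a compact abelian group with an open subgroup $H = H_1 \times \dots \times H_g$, where $H_i = \Zp^{d_i}$, and let $\br \in [0,1)^g$. We define $C^\br(G, E)$ to be the direct sum, over the cosets of $H$, of copies of the completed tensor product\footnote{This is the description used in the proofs of \cite[\S 2.3]{loeffler}. The oscillation condition also displayed there is too strong if read literally for $g \ge 2$, since taking $m_2 = 0$ and $m_1 \to \infty$ forces invariance under $H_2$.} of the $C^{r_i}(H_i, E)$. Its continuous dual is denoted by $D^\br(G, E)$. As all $r_i < 1$, the space $C^\br(G,E)$ contains the locally analytic functions, so elements of $D^\br(G, E)$ restrict to locally analytic distributions.

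\subsection{The extension theorem}

For $f$ on $\Zp^d$ and $m \ge 0$, let $f_m$ be the function which is constant modulo $p^m$ and agrees with $f$ on $\{0, \dots, p^m - 1\}^d$.

\begin{theorem}
\label{thm:riemann}
Let $\mu$ be a linear functional on the locally constant functions $G \to E$. Suppose there is a constant $C$ such that, for all $m_i \ge 0$ and every coset $X$ of $\prod_i p^{m_i} H_i$ in $G$,
\[ |\mu(1_X)| \le C p^{r_1 m_1 + \dots + r_g m_g}. \]
Then $\mu$ has a unique extension to an element of $D^\br(G, E)$. On each coset of $H$ it is given by
\begin{equation}
\label{eq:riemann}
\mu(f^1 \otimes \dots \otimes f^g) = \lim_{m_1, \dots, m_g \to \infty} \mu(f^1_{m_1} \otimes \dots \otimes f^g_{m_g}).
\end{equation}
\end{theorem}

\begin{proof}
We may take $G = H$. For $f \in C^r(\Zp^d, E)$ put $\partial_m f = f_m - f_{m-1}$, with $f_{-1} = 0$. For $m \ge 1$ we have $\|\partial_m f\|_\infty \le \osc_{m-1}(f)$, so the sequence $p^{rm} \|\partial_m f\|_\infty$ is bounded by $p\|f\|_r$ and tends to $0$. By hypothesis,
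\[ \big| \mu(\partial_{m_1} f^1 \otimes \dots \otimes \partial_{m_g} f^g) \big| \le C \prod_i p^{r_i m_i} \|\partial_{m_i} f^i\|_\infty. \]
Hence the sum of these terms over all $(m_1, \dots, m_g)$ converges, and is bounded by $C p^g \prod_i \|f^i\|_{r_i}$. The sum telescopes to the limit in \eqref{eq:riemann}. This limit is therefore a bounded multilinear form, so it defines an element of $D^\br(G, E)$, which visibly extends $\mu$.

For uniqueness, note that $\|f - f_m\|_\infty \le \osc_m(f)$, and that $\osc_k(f - f_m) = \osc_k(f)$ for $k \ge m$. So $\|f - f_m\|_r \le \sup_{k \ge m} p^{rk} \osc_k(f)$, which tends to $0$. The locally constant functions are thus dense in each factor, and hence in the tensor product.
\end{proof}

\section{The unbounded $L$-functions}

\subsection{Haran's elements}

Let $K$ be a number field, and let $\Pi$ be a cuspidal automorphic representation of $\GL_2/K$ of conductor $\fn$, with trivial central character and cohomological in trivial weight. Let $F$ be a number field containing its Hecke eigenvalues $a_\fp$, and $E$ a completion of $F$ above $p$.

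We write $G_\ff$ for the ray class group modulo an ideal $\ff$. For $\ff' \mid \ff$ there is the projection $\Norm : \ZZ[G_\ff] \to \ZZ[G_{\ff'}]$. There is also a map $\nu$ in the opposite direction: choose any lift, and multiply it by the sum of the classes of the elements of
\[ \ker\big( (\cO_K/\ff)^\times \to (\cO_K/\ff')^\times \big). \]
The composite $\Norm \circ \nu$ is multiplication by the order of this kernel. A character of $G_\ff$ which does not factor through $G_{\ff'}$ kills the image of $\nu$. Finally, the maps $\Norm$ and $\nu$ at one prime commute with those at any other prime.

\begin{theorem}[Haran \cite{haran}]
\label{thm:haran}
There are a finitely generated $\cO_F$-module $\Lambda_\Pi \subset \CC$ and elements $\Theta_\ff \in \ZZ[G_\ff] \otimes \Lambda_\Pi$, for $\ff$ prime to $\fn$, with the following properties.
\begin{enumerate}[(i)]
\item If $\omega$ has conductor $\ff$, then $\omega(\Theta_\ff)$ is the normalized $L$-value
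\[ L^*(\Pi, \omega) = \frac{L_\ff(\Pi, \omega, 1)}{\tau(\omega)\, |\ff|^{1/2}\, (4\pi)^{[K:\QQ]}}, \]
where $\tau(\omega)$ is the Gauss sum scaled to absolute value $1$, and $L_\ff$ omits the Euler factors at $\ff$ and at infinity.
\item For a prime $\fp \nmid \fn$, with class $\sigma_\fp \in G_\ff$ if $\fp \nmid \ff$,
\[ \Norm \Theta_{\ff\fp} =
\begin{cases}
(a_\fp - \sigma_\fp - \sigma_\fp^{-1}) \Theta_\ff & \text{if } \fp \nmid \ff, \\
a_\fp \Theta_\ff - \nu \Theta_{\ff/\fp} & \text{if } \fp \mid \ff.
\end{cases} \]
\end{enumerate}
\end{theorem}

This is the form of the theorem used in \cite{loeffler}, except that $\nu$ is left implicit there. The $\cO$-module $\cO \otimes_{\cO_F} \Lambda_\Pi$ is finite and free. Everything below is linear, so we fix a basis, work with one coordinate at a time, and regard $\Theta_\ff$ as an element of $\cO[G_\ff]$.

\begin{remark}
\label{rmk:period}
For $K$ imaginary quadratic, the coefficients of $\Theta_\ff$ are values of the modular symbol of $\Pi$. This symbol spans the $\Pi$-eigenspace of compactly supported $H^1$, which is one-dimensional \cite[\S\S 5, 8]{hida} and is defined over $F$ because the eigenvalues lie in $F$. So $\Lambda_\Pi$ may be taken of rank one, and our choice of basis amounts to dividing by a single period $\Omega_\Pi$. The proofs do not depend on this.
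\end{remark}

\subsection{Stabilized elements}
\label{sect:stab}

Let $\Sigma$ be a set of primes of $K$ above $p$, none dividing $\fn$, and let $P$ be their product. Let $\fg$ be an ideal prime to $P\fn$, and put $G = \varprojlim_n G_{\fg P^n}$. For each $\fp \in \Sigma$ choose a root $\alpha_\fp$ of $X^2 - a_\fp X + N\fp$, enlarging $F$ to contain it. For an ideal $\ff$ write $\alpha_\ff = \prod_{\fp \in \Sigma} \alpha_\fp^{\ord_\fp \ff}$. When $\ff = \fg \prod_{\fp \in \Sigma} \fp^{n_\fp}$ with all $n_\fp \ge 1$, set
\begin{equation}
\label{eq:stab}
\Theta^{\underline\alpha}_\ff = \alpha_\ff^{-1} \sum_{\fd \mid P} (-1)^{\#\{\fp\, \mid\, \fd\}}\, \alpha_\fd^{-1}\, \nu \Theta_{\ff/\fd} \in E[G_\ff].
\end{equation}
For $\fp \in \Sigma$ dividing an ideal $\ff'$, the norm relation and the equation $a_\fp - N\fp/\alpha_\fp = \alpha_\fp$ give
\[ \Norm\big( \Theta_{\ff'\fp} - \alpha_\fp^{-1} \nu \Theta_{\ff'} \big) = \alpha_\fp \big( \Theta_{\ff'} - \alpha_\fp^{-1} \nu \Theta_{\ff'/\fp} \big). \]
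Pairing the terms $\fd$ and $\fd\fp$ in \eqref{eq:stab}, we see that the $\Theta^{\underline\alpha}_\ff$ are compatible under $\Norm$. They therefore define a functional on the locally constant functions on $G$. Its values on the cosets of $\ker(G \to G_\ff)$ are bounded by $C |\alpha_\ff|^{-1}$, with $C$ independent of $\ff$.

\subsection{Interpolation}
\label{sect:interp}

Suppose for a moment that $K$ is imaginary quadratic, $p = \fp\fpb$ splits, $\Sigma = \{\fp, \fpb\}$ and $\fg = 1$. We call this the \emph{split case}. Put $c = 1$ if $p$ is odd and $c = 2$ if $p = 2$, and let $\Gamma = 1 + p^c \Zp \cong \Zp$. The map $\cO_{K,\fp}^\times \times \cO_{K,\fpb}^\times \to G$ has finite kernel and cokernel, so it embeds the torsion-free group $H = \Gamma \times \Gamma$ as an open subgroup. We use this product to define $D^{(r,s)}(G, E)$. For $m, n \ge c$ we have
\begin{equation}
\label{eq:levels}
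G_{\fp^m \fpb^n} = G \big/ \big( \Gamma^{p^{m-c}} \times \Gamma^{p^{n-c}} \big).
\end{equation}

\begin{theorem}
\label{thm:unbounded}
Assume one of the following.
\begin{enumerate}[(a)]
\item $K$ is arbitrary and $h = \sum_{\fp \in \Sigma} e_\fp v_p(\alpha_\fp) < 1$, where $e_\fp$ is the ramification index. Put $D = D^h(G, E)$.
\item We are in the split case, and $r = v_p(\alpha_\fp)$ and $s = v_p(\alpha_\fpb)$ are both less than $1$. Put $D = D^{(r,s)}(G, E)$.
\end{enumerate}
Then there is a unique $L_{\underline\alpha} \in D$ projecting to all the $\Theta^{\underline\alpha}_\ff$. For each finite-order character $\omega$ of $G$ whose conductor $\ff$ is divisible by $\fg$,
\begin{equation}
\label{eq:interp}
L_{\underline\alpha}(\omega) = \alpha_\ff^{-1} L^*(\Pi, \omega) \prod_{\fp \in \Sigma,\ \fp \nmid \ff} \big(1 - \alpha_\fp^{-1} \omega(\fp)\big) \big(1 - \alpha_\fp^{-1} \omega(\fp)^{-1}\big).
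\end{equation}
If $\fg = 1$, this formula characterizes $L_{\underline\alpha}$ in $D$.
\end{theorem}

\begin{proof}
In case (b), the hypothesis of Theorem \ref{thm:riemann} follows from \eqref{eq:levels} and the bound $C|\alpha_\ff|^{-1}$. In case (a), let $H^{(k)}$ be the image in $G$ of $\prod_{\fp \in \Sigma} (1 + p^k \cO_{K,\fp})$, for $k \ge 2$. It is an open subgroup, finitely generated over $\Zp$, and $H^{(k+1)} = (H^{(k)})^p$. So we can fix $k$ with $H = H^{(k)} \cong \Zp^d$. Then $H^{p^m}$ is the kernel of $G \to G_\ff$ for $\ff = \fg \prod_{\fp} \fp^{e_\fp(k+m)}$, and $|\alpha_\ff|^{-1} = p^{h(k+m)}$. Thus Theorem \ref{thm:riemann} applies with $g = 1$.

To compute $L_{\underline\alpha}(\omega)$, apply $\omega$ to \eqref{eq:stab} at level $\operatorname{lcm}(\ff, P)$. The terms with $\fd$ not prime to $\ff$ vanish. By Theorem \ref{thm:haran}, the others sum to $\alpha_\ff^{-1} L^*(\Pi, \omega)$ times the product, over $\fp \in \Sigma$ not dividing $\ff$, of
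\[ \alpha_\fp^{-1} \big( a_\fp - \omega(\fp) - \omega(\fp)^{-1} - \alpha_\fp^{-1}(N\fp - 1) \big). \]
This is the factor in \eqref{eq:interp}. The last assertion holds because the finite-order characters span the locally constant functions after extension of scalars.
\end{proof}

\begin{remark}
For $\fg \ne 1$, the uniqueness in \cite[Theorem 4.6]{loeffler} must be understood as above. Indeed, the sum of the elements of the finite group $\ker(G \to \varprojlim G_{P^n})$ is a non-zero measure killed by every character in \eqref{eq:interp}. The exponent of $|\ff|$ is also misprinted in that theorem, as noted in \cite{dion}. Our proof uses only the norm relations at $\Sigma$, so it applies to any modulus $\fg$ for which the elements $\Theta_\ff$ are available.
\end{remark}

\section{Vanishing Hecke eigenvalues}

We now place ourselves in the split case and assume $a_\fp = a_\fpb = 0$. Both Hecke polynomials are then $X^2 + p$. Each pair of roots $(\lambda, \lambda')$ gives a distribution $L_{\lambda, \lambda'} \in D^{(1/2, 1/2)}(G, E)$, by Theorem \ref{thm:unbounded}.

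\subsection{Polynomial representatives}

Fix a topological generator $\gamma$ of $\Gamma$, and let $x = (\gamma, 1)$ and $y = (1, \gamma)$ in $H$. Choosing representatives $\delta$ for $G/H$, we have
\[ \cO[[G]] = \bigoplus_\delta \delta \cdot \cO[[x-1, y-1]], \qquad D^{\la}(G, E) = \bigoplus_\delta \delta \cdot \cH, \]
where $\cH$ is the ring of power series over $E$ converging for $|x-1|, |y-1| < 1$. The second identification is Amice's theorem (see \cite[\S 2]{st}): the $\delta$-component of a distribution, evaluated at $(u, v)$, is its integral over $\delta H$ against $\delta x^a y^b \mapsto u^a v^b$. Convolution by a distribution on $H$ acts by multiplication on each component. We may therefore fix $\delta$, and work only with $\delta$-components.

Define
\[ w_k(x) = x^{p^{k-c}} - 1 \quad (k \ge c), \qquad \Phi_k = w_k / w_{k-1} \quad (k > c). \]
Thus $\Phi_k$ is the cyclotomic polynomial vanishing at the characters of $\Zp^\times$ of conductor $p^k$. Call a polynomial \emph{reduced of level $(m,n)$} if its degree is less than $p^{m-c}$ in $x$ and less than $p^{n-c}$ in $y$. By \eqref{eq:levels}, the $\delta$-component of an element of $\cO[G_{\fp^m \fpb^n}]$ has a unique reduced representative. Let $\theta_{m,n} \in \cO[x,y]$ be that of $\Theta_{\fp^m \fpb^n}$.

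On reduced representatives, the map $\nu$ from level $(m-1, n)$ to level $(m, n)$ is exactly multiplication by $\Phi_m(x)$, for $m > c$; the product is again reduced. The same holds in the variable $y$.

\subsection{The bounded measures}

Define polynomials $A_k$ for $k \ge c$ by
\[ A_c = A_{c+1} = 1, \qquad A_{k+2} = -\Phi_{k+1} A_k. \]
Up to sign, $A_k$ is a product of $\lfloor (k-c)/2 \rfloor$ cyclotomic polynomials, and $w_k(x) = \pm (x-1) A_k(x) A_{k+1}(x)$.

\begin{proposition}
\label{prop:division}
For all $m, n \ge c$, the quotient
\[ q_{m,n} = \frac{\theta_{m,n}}{A_m(x) A_n(y)} \]
lies in $\cO[x,y]$. Moreover, $q_{m+2,n} - q_{m,n}$ is divisible by $(x-1) A_{m+1}(x)$, and $q_{m,n+2} - q_{m,n}$ is divisible by $(y-1) A_{n+1}(y)$.
\end{proposition}

\begin{proof}
Since $a_\fp = 0$, the norm relation says that $\theta_{m+2,n} + \Phi_{m+1}(x) \theta_{m,n}$ represents zero at level $(m+1, n)$. Its remainder on division by $w_{m+1}(x)$ is reduced of that level, and hence is $0$. So this polynomial is a multiple of $w_{m+1}(x)$. Dividing it by $A_{m+2}(x)$, we get
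\begin{equation}
\label{eq:step}
A_n(y) \big( q_{m+2,n} - q_{m,n} \big) \in (x-1) A_{m+1}(x)\, \cO[x,y].
\end{equation}
Now $A_n(y) q_{m,n}$ is a polynomial for $m = c$ and $m = c+1$, so by \eqref{eq:step} it is one for all $m$. By symmetry, so is $A_m(x) q_{m,n}$. A monic polynomial in $x$ and a monic polynomial in $y$ are coprime in the unique factorization domain $\cO[x,y]$. It follows that $q_{m,n} \in \cO[x,y]$, and that $A_n(y)$ can be removed from \eqref{eq:step}. The last divisibility follows by symmetry.
\end{proof}

Each $\Phi_k(x)$ and $\Phi_k(y)$ lies in the ideal $\fm = (p, x-1, y-1)$, so $A_k(x)$ and $A_k(y)$ tend to $0$ in the $\fm$-adic topology. By the proposition, the following limits exist.

\begin{definition}
For signs $*, \circ \in \{+, -\}$, let $L^{*,\circ} \in \cO[[G]]$ be the measure whose $\delta$-component is the $\fm$-adic limit of $q_{m,n}$ as $m, n \to \infty$ with $(-1)^m = *$ and $(-1)^n = \circ$.
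\end{definition}

Since $A_k$ divides $A_{k+2}$, the proposition also shows that $L^{*,\circ} \equiv q_{m,n}$ modulo $\big((x-1)A_{m+1}(x), (y-1)A_{n+1}(y)\big)$ for every such $m, n$. Hence
\begin{equation}
\label{eq:finite}
\Theta_{\fp^m \fpb^n} = A_m(x) A_n(y) L^{*,\circ} \quad \text{in } \cO[G_{\fp^m \fpb^n}].
\end{equation}

\subsection{The decomposition}

The half-logarithms are
\[ \log^+(x) = \prod_{k > c,\ k \text{ odd}} \frac{\Phi_k(x)}{p}, \qquad \log^-(x) = \prod_{k > c,\ k \text{ even}} \frac{\Phi_k(x)}{p}. \]
These converge on $|x - 1| < 1$, because $\Phi_k(x) = \sum_{j=0}^{p-1} x^{j p^{k-c-1}}$ tends to $p$ uniformly on closed subdiscs. Up to a constant factor they are Pollack's functions, with signs labelled by the parity of the conductor exponent as in \cite{loeffler}. We write $\log^\pm_\fp = \log^\pm(x)$ and $\log^\pm_\fpb = \log^\pm(y)$.

Let $c_+$ be the even member of $\{c, c+1\}$, and $c_-$ the odd one. If $\lambda^2 = -p$, the recursion for $A_k$ reads $\lambda^{-k-2} A_{k+2} = (\Phi_{k+1}/p) \cdot \lambda^{-k} A_k$. Therefore
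\begin{equation}
\label{eq:loglimit}
\lambda^{-k} A_k \longrightarrow \lambda^{-c_*} \log^* \quad \text{as } k \to \infty \text{ with } (-1)^k = *.
\end{equation}

\begin{theorem}
\label{thm:main}
For all square roots $\lambda, \lambda'$ of $-p$, we have in $D^{\la}(G, E)$
\[ L_{\lambda, \lambda'} = \sum_{*, \circ \in \{+, -\}} \lambda^{-c_*} (\lambda')^{-c_\circ}\, \log^*_\fp \log^\circ_\fpb\, L^{*,\circ}. \]
\end{theorem}

\begin{proof}
For $m, n > c$, let $S_{m,n}$ be the reduced representative of the stabilized element $\Theta^{(\lambda, \lambda')}_{\fp^m \fpb^n}$. By \eqref{eq:stab} and our description of $\nu$,
\[ S_{m,n} = \lambda^{-m} (\lambda')^{-n} \sum_{i, j \in \{0,1\}} \Big( \frac{-\Phi_m(x)}{\lambda} \Big)^i \Big( \frac{-\Phi_n(y)}{\lambda'} \Big)^j \theta_{m-i, n-j}. \]
Substituting the definition of $q_{m-i,n-j}$ and using $-\Phi_k A_{k-1} = A_{k+1}$, we obtain the identity of polynomials
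\begin{equation}
\label{eq:exact}
S_{m,n} = \sum_{i, j \in \{0,1\}} \frac{A_{m+i}(x)}{\lambda^{m+i}} \cdot \frac{A_{n+j}(y)}{(\lambda')^{n+j}} \cdot q_{m-i, n-j}.
\end{equation}

Evaluate this at a point $(u, v)$ with $|u-1|, |v-1| < 1$, defined over a finite extension of $E$, and let $m, n \to \infty$ through even values. The number $S_{m,n}(u,v)$ is precisely the Riemann sum of level $(m-c, n-c)$ in \eqref{eq:riemann} for the function $\delta x^a y^b \mapsto u^a v^b$. So the left side tends to the $\delta$-component of $L_{\lambda, \lambda'}$ at $(u,v)$. On the right, $m+i$ and $m-i$ have the same parity, as do $n+j$ and $n-j$. By \eqref{eq:loglimit} and the definition of $L^{*,\circ}$, the four terms tend to the four terms in the statement. An element of $\cH$ is determined by its values at such points, so the theorem follows.
\end{proof}

\begin{corollary}[Kim's conjecture]
\label{cor:kim}
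Fix $\alpha$ with $\alpha^2 = -p$, and put $L_p^{*,\circ} = 4 \alpha^{-c_* - c_\circ} L^{*,\circ}$. These four bounded measures on $G$ satisfy, for all $\epsilon, \epsilon' \in \{\pm 1\}$,
\begin{multline*}
L_{\epsilon\alpha, \epsilon'\alpha} = \tfrac14 \Big( \log^+_\fp \log^+_\fpb L_p^{+,+} + \epsilon' \log^+_\fp \log^-_\fpb L_p^{+,-} \\
+ \epsilon \log^-_\fp \log^+_\fpb L_p^{-,+} + \epsilon\epsilon' \log^-_\fp \log^-_\fpb L_p^{-,-} \Big).
\end{multline*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}, noting that $c_+$ is even and $c_-$ is odd.
\end{proof}

\begin{remark}
The relations in the corollary can be inverted, and the half-logarithms are not zero-divisors. So the $L_p^{*,\circ}$ are uniquely determined, and are the measures of \cite{loeffler} up to the normalization of $\log^\pm$.
\end{remark}

\begin{remark}
The description of the half-logarithms in \cite[\S 5]{loeffler} includes zeros at the characters of conductor exactly $p^c$, which Pollack's functions do not have. The corollary holds with that convention too. Let $W$ be the torsion subgroup of $\cO_{K,\fp}^\times$, let $e \in E[G]$ be the average of its elements, and put $* = (-1)^{c+1}$. The extra zeros are those of $e + (1-e)(x-1)$, and we need to see that this element divides $L^{*,\circ}$ in $E \otimes \cO[[G]]$.

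The image of $\Theta_{\fp^{c+1} \fpb^n}$ at level $(c, n)$ is $-\nu \Theta_{\fp^{c-1} \fpb^n}$, which is fixed by $W$. Put $z = |W|(1-e) \in \ZZ[G]$. By \eqref{eq:finite}, $A_n(y)\, z L^{*,\circ}$ lies in the ideal $(x-1, w_n(y))$ whenever $(-1)^n = \circ$. As $\cO[[G]]/(x-1)$ is free over $\cO[[y-1]]$, we may cancel $A_n(y)$, and letting $n \to \infty$ shows that $x - 1$ divides $z L^{*,\circ}$. This is the required divisibility. The same argument applies at $\fpb$, and the two factors can be removed together because $x-1$ and $y-1$ are coprime.
\end{remark}

\begin{thebibliography}{GLL26}

\bibitem[AV75]{amicevelu}
Y.~Amice and J.~V\'elu, \emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke}, Ast\'erisque \textbf{24--25} (1975), 119--131.

\bibitem[DI08]{darmoniovita}
H.~Darmon and A.~Iovita, \emph{The anticyclotomic main conjecture for elliptic curves at supersingular primes}, J. Inst. Math. Jussieu \textbf{7} (2008), 291--325.

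\bibitem[Deo24]{deo}
M.~Deo, \emph{Signed $p$-adic $L$-functions of Bianchi modular forms}, arXiv:2401.15881.

\bibitem[Dio24]{dion}
C.~Dion, \emph{Refined conjectures on Fitting ideals of Selmer groups over $\ZZ_p^2$-extensions}, arXiv:2405.15076.

\bibitem[GLL26]{gl}
R.~Gajek-Leonard and A.~Lei, \emph{A canonical construction of signed $p$-adic $L$-functions for non-ordinary modular forms of weight $\le p+1$}, arXiv:2608.10911.

\bibitem[Har87]{haran}
S.~Haran, \emph{$p$-adic $L$-functions for modular forms}, Compositio Math. \textbf{62} (1987), 31--46.

\bibitem[Hid94]{hida}
H.~Hida, \emph{On the critical values of $L$-functions of $\GL(2)$ and $\GL(2) \times \GL(2)$}, Duke Math. J. \textbf{74} (1994), 431--529.

\bibitem[Kim14]{kim}
B.D.~Kim, \emph{Two-variable $p$-adic $L$-functions of modular forms for non-ordinary primes}, J. Number Theory \textbf{144} (2014).

\bibitem[Lei14]{lei}
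A.~Lei, \emph{Factorisation of two-variable $p$-adic $L$-functions}, Canad. Math. Bull. \textbf{57} (2014); arXiv:1304.7473.

\bibitem[Loe14]{loeffler}
D.~Loeffler, \emph{$P$-adic integration on ray class groups and non-ordinary $p$-adic $L$-functions}, in Iwasawa Theory 2012, Springer, 2014. Statement numbers refer to the arXiv version.

\bibitem[Pol03]{pollack}
R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

\bibitem[ST01]{st}
P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[Spr17]{sprung}
F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory \textbf{11} (2017), 885--928.

\bibitem[Vis76]{vishik}
M.M.~Vishik, \emph{Non-archimedean measures connected with Dirichlet series}, Mat. Sb. \textbf{99} (1976), 248--260.

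\end{thebibliography}

\end{document}
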